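\documentclass[10pt]{amsart}
\usepackage{amssymb, latexsym}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\restr}{\upharpoonright}
\newcommand{\wgt}{\mathtt{wgt}}
\newcommand{\fin}{\mathsf{f}}

\begin{document}
\title[Almost deep sets and prefix-free complexity]{Almost deep computably enumerable sets and prefix-free complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A computably enumerable set is almost deep if its join with every low computably enumerable set is low. The almost deep degrees form an ideal of low degrees, as do the $K$-trivial degrees, and the comparison of the two ideals is a problem from the 2006 list of Miller and Nies. We show that almost deep sets need not be $K$-trivial. In fact, every computably enumerable set $D$ which is not $K$-trivial has an almost deep subset which is not $K$-trivial and whose initial segment complexity is bounded by that of $D$.

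We also show that almost deep oracles can compress as well as lowness permits: every low set is $LK$-reducible to an almost deep set. Further results are that the almost deep degrees have no low upper bound, that some of them are not superlow, and that a sequence is Schnorr random relative to $\emptyset'$ exactly when it is Martin-L\"of random relative to every almost deep set.
\end{abstract}
\maketitle

\section{Introduction}
The join of two low computably enumerable (c.e.) sets can be complete, so the low c.e.\ degrees do not form an ideal. They do contain natural ideals. One of them, the ideal of almost deep degrees, is defined from the join and the jump alone. Another, the ideal of $K$-trivial degrees, is defined from Kolmogorov complexity. We show that the first is not contained in the second, and that the failure occurs both just above the $K$-trivial sets and far above them.

The two ideals are recalled in Sections \ref{subse:deep} and \ref{subse:triv}. Section \ref{subse:results} states the problem and our two theorems, Section \ref{subse:applic} draws consequences, and Section \ref{subse:related} says where the methods come from. Section \ref{se:prelim} sets up the negative strategies that the two proofs share. The proofs themselves occupy Sections \ref{se:proofA} and \ref{se:proofB}.

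\subsection{Almost deep degrees}\label{subse:deep}
A set $W$ is \emph{low} if $W'\leq_T\emptyset'$, and \emph{superlow} if $W'\leq_{tt}\emptyset'$. A c.e.\ set $A$ is \emph{deep} if $(A\oplus W)'\equiv_T W'$ for all c.e.\ sets $W$. Lempp and Slaman \cite{LS} proved that only computable sets are deep. The situation changes if $W$ is required to be low. A c.e.\ set $A$ is \emph{almost deep} if $A\oplus W$ is low for every low c.e.\ set $W$. Cholak, Groszek and Slaman \cite{CGS} constructed a noncomputable set of this kind.

It is immediate from the definition that almost deep sets are low, that the join of two of them is almost deep, and that a c.e.\ set computable from one of them is almost deep. Hence their degrees form an ideal in the c.e.\ degrees.

\subsection{Prefix-free complexity and triviality}\label{subse:triv}
Let $K$ denote prefix-free complexity and $K^X$ its version with oracle $X$. We identify numbers with strings, and sets with their characteristic sequences. We use the following two comparisons, from \cite{DHL} and \cite{Nies05} respectively:
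\begin{align*}
X\leq_K Y&\iff \exists c\,\forall n\ \big(K(X\restr_n)\leq K(Y\restr_n)+c\big),\\
X\leq_{LK} Y&\iff \exists c\,\forall \sigma\ \big(K^Y(\sigma)\leq K^X(\sigma)+c\big).
\end{align*}
The first measures how hard a set is to describe, and the second how useful it is as an oracle for describing other things. Turing reducibility implies $\leq_{LK}$. If $X\leq_{LK}Y$, then every sequence which is Martin-L\"of random relative to $Y$ is also Martin-L\"of random relative to $X$.

A set $X$ is \emph{$K$-trivial} if $K(X\restr_n)\leq K(n)+O(1)$. By work of Nies and Hirschfeldt \cite{Nies05}, this is equivalent to $X\leq_{LK}\emptyset$. Moreover the $K$-trivial sets are superlow and their degrees form an ideal. The books \cite{DH,Niesbook} contain these facts.

\subsection{Motivation and results}\label{subse:results}
The relationship between the two ideals is the subject of Section 4.4 in the list of open problems of Miller and Nies \cite{MN}. One inclusion fails for a simple reason. Some $K$-trivial c.e.\ sets are promptly simple (see \cite{Niesbook}), and every promptly simple set joins some low c.e.\ set to $\emptyset'$ by \cite{AJSS}. This leaves the other inclusion.
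\begin{equation}\label{eq:question}
\parbox{9cm}{Is every almost deep set $K$-trivial?}
\end{equation}
We know of no earlier answer. There was some reason to expect a positive one, since preservation of lowness is typical of very weak sets. For instance, Greenberg and Nies \cite{GN} showed that joining with a strongly jump-traceable c.e.\ set preserves superlowness, and these sets form a proper subclass of the $K$-trivial sets.

Our first theorem answers \eqref{eq:question} in the negative, and finds a counterexample below any given nontrivial level of complexity of a c.e.\ set.

\begin{thm}\label{th:below}
Let $D$ be a c.e.\ set which is not $K$-trivial. There is an almost deep set $A\subseteq D$ such that $A$ is not $K$-trivial and $A\leq_K D$.
\end{thm}

The next question is how far from trivial an almost deep set can be. An \emph{order} is a computable, nondecreasing and unbounded function. We say that $A$ \emph{traces} a function $h$ with bound $p$ if there is a uniformly $A$-c.e.\ sequence of sets $(T_k)$ such that $h(k)\in T_k$ and $|T_k|\leq p(k)$ for all $k$.

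\begin{thm}\label{th:trace}
Let $h$ be a $\Delta^0_2$ function and let $p$ be an order with $p(0)\geq 2$. There is an almost deep set which traces $h$ with bound $p$.
\end{thm}

\subsection{Applications}\label{subse:applic}
Barmpalias \cite{Bar} proved that for finitely many c.e.\ sets, none of them $K$-trivial, there is a Turing complete c.e.\ set strictly below each of them in the $K$-degrees. A complete set is not $K$-trivial, so Theorem \ref{th:below} applies to it.

\begin{coro}
Let $D_0,\dots,D_m$ be c.e.\ sets, none of which is $K$-trivial. There is an almost deep set $A$ such that $\emptyset<_K A<_K D_i$ for all $i\leq m$.
\end{coro}

The remaining applications come from Theorem \ref{th:trace}. The first shows that, up to $LK$-reducibility, lowness is the only upper limit on almost deep sets.

\begin{coro}\label{co:cofinal}
Every low set is $LK$-reducible to an almost deep set.
\end{coro}
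\begin{proof}
Let $L$ be low. The function $K^L$ and the real $\sum_w 2^{-K^L(w)}\leq 1$ are computable from $L'$, hence from $\emptyset'$. So $\emptyset'$ computes numbers $0=a_0<a_1<\cdots$ such that $\sum_{w\geq a_k}2^{-K^L(w)}\leq 4^{-k}$. Let $h(k)$ be a code for the finite set of requests $\{(w,K^L(w)) : a_k\leq w<a_{k+1}\}$; requests and their weights are recalled in Section \ref{subse:machines}.

Let $A$ be almost deep and trace $h$ via $(T_k)$, with bound $2^{k+1}$. With oracle $A$, list the requests in each member of $T_k$ which codes a request set of weight at most $4^{-k}$. The total weight is at most $\sum_k 2^{k+1}4^{-k}<\infty$, and every request $(w,K^L(w))$ is listed. Hence $K^A\leq K^L+O(1)$.
\end{proof}

Diamondstone \cite{Dia} showed that any two low sets have a low c.e.\ upper bound with respect to $\leq_{LK}$. Since almost deep sets are closed under join, Corollary \ref{co:cofinal} shows that the bound can be taken almost deep. Yu \cite{Yu} proved that a sequence is Schnorr random relative to $\emptyset'$ if and only if it is Martin-L\"of random relative to every low set. Corollary \ref{co:cofinal} replaces the low sets in this characterization by an ideal.

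\begin{coro}
A sequence is Schnorr random relative to $\emptyset'$ if and only if it is Martin-L\"of random relative to every almost deep set.
\end{coro}

\begin{coro}\label{co:nobound}
For every low set $L$ there is an almost deep set $A$ with $A\not\leq_{LK}L$. Hence the ideal of almost deep degrees has no low upper bound in the Turing degrees, and it is not principal.
\end{coro}
\begin{proof}
Let $h(k)$ be the least string with $K^L(h(k))>3k$. This function is $\Delta^0_2$. Let $A$ be almost deep and trace $h$ via $(T_k)$, with bound $k+2$. Requesting a description of length $2k$ for each member of $T_k$ has finite total weight. So $K^A(h(k))\leq 2k+O(1)$.
\end{proof}

The case $L=\emptyset$ gives a second answer to \eqref{eq:question}, independent of Theorem \ref{th:below}. The two ideals can also be separated by a property which makes no reference to complexity.

\begin{coro}
There is an almost deep set which is not superlow.
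\end{coro}
\begin{proof}
Let $b$ be a $\Delta^0_2$ function dominating all computable functions, and let $h(k)$ be the least string with $K(h(k))\geq b(k)$. Let $A$ be almost deep and trace $h$ via $(T_k)$, with bound $k+2$. Suppose that $A$ is superlow. By \cite{Nies06} it is then jump traceable. That is, the values of each partial $A$-computable function lie in uniformly c.e.\ sets whose sizes have a computable bound. Apply this to the function which maps $(k,i)$ to the $i$th element enumerated into $T_k$. We obtain uniformly c.e.\ sets of computably bounded size, the $k$th of which contains $h(k)$. So $K(h(k))$ has a computable upper bound, contrary to the choice of $b$.
\end{proof}

\subsection{Related work and methods}\label{subse:related}
The idea behind Theorem \ref{th:below} is due to Barmpalias \cite{Bar}, who used it to code $\emptyset'$ into a set of arbitrarily low nontrivial complexity. Each strategy is given a threshold for the weight of the descriptions that it may cause to be reissued. Each time the threshold is reached, a step is taken towards showing that the given set is $K$-trivial, so this happens only finitely often. We take from that paper the thresholds, the practice of accumulating small costs until a threshold is reached, and the observation that only descriptions which remain correct can be reissued again. In \cite{Bar} these devices absorb the cost of moving coding markers. Here they absorb the cost of the unbounded delays which the preservation of lowness imposes.

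Guessing at a lowness witness for $W$ on a tree of strategies goes back to \cite{CGS}, and certifying computations by such a witness is the method of Robinson \cite{Rob}. Our version is proved in full and does not depend on the proof in \cite{CGS}. It computes $(A\oplus W)'$ by a search with oracle $\emptyset'$, which leaves a good deal of freedom for the positive strategies. Those of Section \ref{se:proofA} are Sacks coding strategies \cite{Sacks}. The passage from tracing $\Delta^0_2$ functions to covering sets of small weight, used in Corollary \ref{co:cofinal}, is standard; see \cite{BMN}.

\section{Preliminaries}\label{se:prelim}
\subsection{Prefix-free machines}\label{subse:machines}
Let $U$ be the optimal prefix-free machine which defines $K$. The weight of a set $E$ of strings is $\wgt(E)=\sum_{u\in E}2^{-|u|}$, so the domain of $U$ has weight at most $1$. A \emph{request} is a pair $(\sigma,\ell)$ of a string and a length, and its weight is $2^{-\ell}$. We use the Kraft--Chaitin theorem in the following form: if an $X$-c.e.\ list of requests has finite total weight, then $K^X(\sigma)\leq \ell+O(1)$ for all requests $(\sigma,\ell)$ in the list.

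A computation which has halted by stage $s$ is assumed to have use and output length less than $s$. We fix a pairing function with $\langle x,y\rangle\geq\max\{x,y\}$, and write $\Phi_j$ for the $j$th Turing functional.

\subsection{A tree of strategies}\label{subse:tree}
Let $(W_e,g_e)$ be an effective list of all pairs consisting of a c.e.\ set and a primitive recursive function of three arguments with values in $\{0,1\}$. The function $g_e$ is a candidate for approximating the answers to certain $\Sigma^0_1(W_e)$ questions. Recall that every $\Delta^0_2$ set has a primitive recursive approximation, obtained by slowing down a computable one.

A \emph{node} is a finite string over the outcomes $\infty$ and $\fin$. We write $\gamma<_L\pi$, and say that $\gamma$ is to the left of $\pi$, if the two nodes differ at some position and $\gamma$ has $\infty$ at the first such position. A node of length $2e$ is an \emph{$e$-controller}. A node of length $2\langle e,j\rangle+1$ is an \emph{$(e,j)$-gate}. An $(e,j)$-gate $\gamma$ \emph{belongs to} the $e$-controller $\alpha$ if $\alpha\infty\subseteq\gamma$. Such a gate tries to protect the computation $\Phi_j^{A\oplus W_e}(j)$.

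At any time a node is \emph{idle}, \emph{open} or \emph{closed}. Initially all nodes are idle. A closed node holds a \emph{restraint}, which is the stage at which it last became closed. A gate may carry a \emph{test}, which is a string and is either \emph{pending} or \emph{accepted}. Each gate $\gamma$ also has a \emph{counter} $v$, initially $0$, and we enumerate sets of strings $V_{\gamma,v}$. To \emph{reset} a node is to make it idle and, if it is a gate, to cancel its test and increase its counter by $1$.

Stage $s$ has four steps.

\smallskip
\noindent\textbf{Step 1.} Consider each $(e,j)$-gate $\gamma$ which carries a test $\sigma$, and let $v$ be its counter.
\begin{itemize}
\item If $\sigma$ is not a prefix of $W_{e,s}$, the test is discarded. If $\gamma$ was closed, it becomes idle.
\item Otherwise, if the test is pending and $g_e(\gamma,v,s)=1$, the test is accepted and $\gamma$ becomes closed.
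\end{itemize}
Then each closed controller, none of whose gates has a pending test, becomes idle.

\smallskip
\noindent\textbf{Step 2.} Define a node $\delta_s$ of length $s$, starting from the root. If the node reached so far is idle, its outcome is $\infty$ and it becomes open. Otherwise its outcome is $\fin$. Reset all nodes to the right of $\delta_s$.

\smallskip
\noindent\textbf{Step 3.} Enumerate finitely many numbers into $A$ and reset some nodes. This step is specified separately for each theorem.

\smallskip
\noindent\textbf{Step 4.} Each open controller $\alpha$ becomes closed and \emph{starts its tests}, as follows. Suppose that $\gamma$ is an open $(e,j)$-gate which belongs to $\alpha$, and that $\Phi_j^{A\oplus W_e}(j)$ currently converges with use $u$. Then $\gamma$ receives the pending test $W_{e,s}\restr_u$, and this string is put into $V_{\gamma,v}$, where $v$ is the counter of $\gamma$.

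\smallskip
A node is \emph{visited} at stage $s$ if it is a prefix of $\delta_s$. The \emph{true path} is the leftmost infinite path all of whose nodes are visited infinitely often. At each stage only finitely many nodes are not idle. Two facts follow directly from the steps.
\begin{equation}\label{eq:closed}
\parbox{10.5cm}{At the start of Step 3 of stage $s$, no closed node is to the right of $\delta_s$, and each closed proper prefix of $\delta_s$ has outcome $\fin$.}
\end{equation}
\begin{equation}\label{eq:once}
\parbox{10.5cm}{A node has outcome $\infty$ before it first becomes closed. If it becomes closed at stages $s_1<s_2$, then it has outcome $\infty$ at some stage in $[s_1,s_2]$.}
\end{equation}

\subsection{Preserving lowness}
The following lemma isolates what is needed from Step 3.

\begin{lem}\label{le:deep}
Suppose that Step 3 is effective and that the following hold.
\begin{enumerate}
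\item[(i)] Whenever a node is reset, so are all of its extensions.
\item[(ii)] Whenever a number $x$ enters $A$, every node which holds a restraint greater than $x$ is reset in the same step.
\item[(iii)] Each node on the true path is reset only finitely often.
\end{enumerate}
Then $A$ is almost deep.
\end{lem}
\begin{proof}
Let $W$ be a low c.e.\ set, and let $Q$ be the set of all pairs $(\gamma,v)$ such that $V_{\gamma,v}$ contains a prefix of $W$. This set is c.e.\ in $W$, so it is $\Delta^0_2$ and has a primitive recursive approximation $g$. Fix $e$ with $(W_e,g_e)=(W,g)$. Let $\alpha$ be the $e$-controller on the true path.

We first check that $\alpha$ does not stay closed forever. While it is closed, its gates receive no new tests. Consider one of the finitely many pending tests, say $\sigma\in V_{\gamma,v}$, and suppose that it is never cancelled. If $\sigma$ is not a prefix of $W$, it is eventually discarded. If it is a prefix of $W$, then $(\gamma,v)\in Q$, so it is eventually accepted. Thus $\alpha$ becomes idle again. It follows that $\alpha\infty$ is on the true path. By (iii), $\alpha$ starts its tests at infinitely many stages.

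Now let $\gamma$ be any $(e,j)$-gate which belongs to $\alpha$ and whose counter has a final value $v$. We make two claims.
\begin{enumerate}
\item[(a)] If $(\gamma,v)\in Q$, then $\Phi_j^{A\oplus W}(j)$ converges.
\item[(b)] If $(\gamma,v)\notin Q$ and $\gamma$ is open from some stage on, then $\Phi_j^{A\oplus W}(j)$ diverges.
\end{enumerate}

For (a), suppose that a prefix of $W$ is put into $V_{\gamma,v}$ at stage $s$. This test is never discarded. The gate $\gamma$ is never reset again, and by (i) neither is $\alpha$. While the test is pending, $\alpha$ holds the restraint $s$. Once the test is accepted, $\gamma$ holds a restraint greater than $s$ forever. By (ii), $A\restr_s$ does not change after stage $s$. So the computation which was tested is correct.

For (b), suppose that the computation converges. At some late stage $\alpha$ starts its tests while $\gamma$ is open with counter $v$ and the true computation is present. A prefix of $W$ then enters $V_{\gamma,v}$, which is a contradiction.

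Next we show that the $(e,j)$-gate $\gamma$ on the true path satisfies the hypothesis of (a) or (b). It belongs to $\alpha$, and by (iii) its counter has a final value $v$. Suppose that $(\gamma,v)\notin Q$. Then $g(\gamma,v,s)=0$ for all large $s$, so $\gamma$ becomes closed only finitely often. Each test in $V_{\gamma,v}$ is eventually discarded, so $\gamma$ does not stay closed forever. Since it is visited infinitely often, it is open from some stage on.

Given $j$, search for an $(e,j)$-gate $\gamma$ belonging to $\alpha$, a number $v$ and a stage $s$ with the following properties. The counter of $\gamma$ equals $v$ at all stages from $s$ on, and either $(\gamma,v)\in Q$ or $\gamma$ is open at all stages from $s$ on. These conditions are decidable with oracle $\emptyset'$, and by the previous paragraph the search ends. By (a) and (b), $\Phi_j^{A\oplus W}(j)$ converges if and only if $(\gamma,v)\in Q$. Hence $(A\oplus W)'\leq_T\emptyset'$.
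\end{proof}

Note that the search need not find the gate on the true path. Any gate which passes it gives the right answer.

\section{Proof of Theorem \ref{th:below}}\label{se:proofA}
Let $D$ be a c.e.\ set which is not $K$-trivial, with a computable enumeration $(D_s)$. We specify Step 3 of the construction in Section \ref{subse:tree}.

\subsection{Requirements and parameters}
Each node $\pi$, in addition to its role as a controller or a gate, works for the requirement
\[
P_{|\pi|}:\quad \exists n\ \big(K(A\restr_n)>K(n)+|\pi|\big).
\]
It does so by copying elements of $D$ into $A$ for as long as the requirement appears to fail. We say that $\pi$ is \emph{stronger} than $\rho$, and that $\rho$ is \emph{weaker} than $\pi$, if $\pi<_L\rho$ or $\pi$ is a proper prefix of $\rho$. This is a linear ordering of the nodes.

A string $u$ in the domain of $U$ is called a \emph{description}, and we put $n(u)=|U(u)|$. It is \emph{active} at stage $s$ if $U(u)$ has halted by stage $s$ and is a prefix of $D_s$. In that case $n(u)<s$. Since $D$ is c.e., the stages at which $u$ is active form an interval.

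Let $y_0,y_1,\dots$ be a computable list of the domain of $U$ without repetitions. Let $t_i$ be $U(y_i)$ read as a number, and let $t_i^*=\max_{j\leq i}t_j$. Fix an effective injective numbering $\#$ of the nodes. Each node $\pi$ has four parameters:
\begin{itemize}
\item a \emph{constant} $c_\pi$, initially $\#\pi$;
\item a \emph{target} $i_\pi$, initially $0$;
\item a \emph{deficit} $d_\pi$, initially $0$;
\item a \emph{boundary} $b_\pi$, initially $t_0^*$.
\end{itemize}
The \emph{threshold} of $\pi$ is
\[
q_\pi=2^{-|y_i|-c_\pi},\qquad\text{where } i=i_\pi.
\]
To \emph{injure} $\pi$ at stage $s$ is to increase $c_\pi$ by $1$, set $i_\pi=0$ and $d_\pi=0$, and replace $b_\pi$ by $\max\{b_\pi,s\}$. Injury affects these parameters only, and resetting does not affect them. The injuries of $\pi$ divide its history into \emph{periods}.

A number $x$ is \emph{waiting for $\pi$} at stage $s$ if $x\in D_s$, $x\geq b_\pi$ and $x$ is not yet in $A$. The node $\pi$ \emph{requires attention} at stage $s$ if $\pi\subseteq\delta_s$ and some $x$ which is waiting for $\pi$ satisfies
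\begin{equation}\label{eq:agree}
K(A\restr_n)\leq K(n)+|\pi|\quad\text{for all } n\leq x,
\end{equation}
according to the current approximations to $K$ and $A$.

\subsection{The cost of delay}
To obtain $A\leq_K D$, we answer each active description $u$ by a description of the current $A\restr_{n(u)}$ of the same length. If $A$ changes below $n(u)$ while $u$ is still active, then $u$ must be answered again. We then say that $u$ is \emph{reused}.

There would be no reuse if we copied each number at the moment it entered $D$. But $\pi$ must wait until it is visited, and a description may become active during the wait. Several nodes may be waiting at once, so one description may be reused many times. We can afford to reuse each description once. The task is to bound the weight of the reuses which are followed by another.

After a reuse by $\pi$, a further reuse can only come from a stronger node, which injures $\pi$. It also requires the description to be still active. So it is enough that the descriptions which $\pi$ reuses in a period, and which are still active at its end, have weight at most $2^{-c_\pi}$.

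A fixed allowance would not work, since it could be used up before $P_{|\pi|}$ is met. Following \cite{Bar}, the allowance is instead released in the portions $2^{-|y_i|-c_\pi}$. When portion $i$ is exceeded, $\pi$ gives up the numbers which are waiting for it and passes to portion $i+1$. The weight which exceeded the portion pays for a description of $D\restr_{t_i}$ of length $|y_i|+c_\pi$. If $D\restr_{t_i}$ changes later, portion $i$ can be spent again, because the descriptions charged to it are no longer active. As $D$ is not $K$-trivial, $\pi$ gives up only finitely often.

\subsection{Construction}
Step 3 of stage $s$ begins with two updates, applied to every node $\pi$.
\begin{itemize}
\item Increase $b_\pi$, if necessary, so that it is at least every restraint currently held by a node $\gamma$ with $\gamma<_L\pi$ or $\gamma\fin\subseteq\pi$.
\item If $D_s\restr_{t_j}\neq D_{s-1}\restr_{t_j}$ for some $j<i_\pi$, set $i_\pi$ to the least such $j$ and set $d_\pi=0$. We call this a \emph{drop}.
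\end{itemize}
If no node requires attention, the step ends. Otherwise let $\pi$ be the shortest node which does, and let $x$ be the least number waiting for $\pi$. Let $E$ be the set of active descriptions $u$ with $n(u)>x$. We say that $\pi$ \emph{examines} the members of $E$. There are two cases.

\smallskip
\noindent\textbf{Case 1:} $d_\pi+\wgt(E)<q_\pi$. Then $\pi$ \emph{copies}. Enumerate into $A$ all numbers waiting for $\pi$, and add $\wgt(E)$ to $d_\pi$. Reset $\pi$ and all of its extensions, and injure all nodes weaker than $\pi$. We say that $\pi$ \emph{reuses} the members of $E$.

\smallskip
\noindent\textbf{Case 2:} $d_\pi+\wgt(E)\geq q_\pi$. Then $\pi$ \emph{advances}. Increase $i_\pi$ by $1$ and set $d_\pi=0$. Replace $b_\pi$ by $\max\{b_\pi,s,t_i^*\}$, where $i$ is the new target.

\subsection{Verification}
Clearly $A\subseteq D$. Boundaries never decrease, and at all times
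\begin{equation}\label{eq:boundary}
b_\pi\geq t_i^*,\qquad\text{where } i=i_\pi.
\end{equation}

\begin{lem}\label{le:once}
A node examines a given description at most once. If a description is reused by $\pi$ at stage $s$ and is reused again at a stage $s'>s$, then $\pi$ is injured at stage $s'$.
\end{lem}
\begin{proof}
Suppose that $u$ is examined by $\pi$ at stage $s$ and by $\pi'$ at stage $s'>s$. Let $x'$ be the least number waiting for $\pi'$ at stage $s'$, so $x'<n(u)<s$. Since $u$ is active at both stages, $x'\in D_s$. At the end of stage $s$ we have $x'\notin A$ and $b_{\pi'}\leq x'<s$.

If $\pi'=\pi$, then at stage $s$ this node either copied $x'$ or raised its boundary to at least $s$. Both are impossible, which proves the first statement.

Suppose now that both nodes copy. Then $\pi'$ is not weaker than $\pi$, since otherwise it would have been injured at stage $s$ and its boundary would be at least $s$. So $\pi'$ is stronger than $\pi$, and it injures $\pi$ at stage $s'$.
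\end{proof}

\begin{lem}\label{le:advance}
In each of its periods, a node advances only finitely often.
\end{lem}
\begin{proof}
Suppose that $\pi$ advances infinitely often in a period with constant $c$. Whenever it advances from target $j$ at a stage $s$ of this period, list the request $(D_s\restr_{t_j},\,|y_j|+c)$. This list is c.e.

The weight of such a request is the threshold $q_\pi$, which is at most $d_\pi+\wgt(E)$. This sum is the weight of the descriptions which $\pi$ has examined since its deficit was last set to $0$, and the advance sets the deficit to $0$ again. By Lemma \ref{le:once}, different advances are therefore charged to disjoint sets of descriptions. So the list has weight at most $1$.

Fix $j$. Once $D\restr_{t_j^*}$ has settled, the target cannot drop to a value $\leq j$. Since there are infinitely many advances, the target is eventually always greater than $j$. It starts at $0$ and increases by one at a time, so there is a last stage $s$ at which $\pi$ advances from $j$. After stage $s$ the target stays above $j$. Hence $D\restr_{t_j}$ does not change after stage $s$, as a change would cause a drop to a value $\leq j$. So the list contains $(D\restr_{t_j},\,|y_j|+c)$.

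Given $t$, apply this to the $j$ for which $y_j$ is a shortest description of $t$. We obtain $K(D\restr_t)\leq K(t)+O(1)$, contrary to the choice of $D$.
\end{proof}

\begin{lem}\label{le:true}
If $\pi$ is on the true path, then $P_{|\pi|}$ is met and $\pi$ requires attention only finitely often.
\end{lem}
\begin{proof}
We use induction on $|\pi|$. Choose a stage after which $\delta_s$ is never to the left of $\pi$ and no proper prefix of $\pi$ requires attention. From then on $\pi$ is not injured, and it copies or advances whenever it requires attention. By Lemma \ref{le:advance} it advances only finitely often.

Nodes to the left of $\pi$ are visited at only finitely many stages. A node $\gamma$ with $\gamma\fin\subseteq\pi$ has outcome $\infty$ only finitely often. By \eqref{eq:once}, nodes of these two kinds become closed only finitely many times altogether. So $b_\pi$ has a final value $b$.

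Suppose that $P_{|\pi|}$ fails, and let $x\in D$ with $x\geq b$. Then \eqref{eq:agree} holds for $x$ at all large stages. If $x$ were never enumerated into $A$, then at some late stage at which $\pi$ is visited, $\pi$ would require attention and copy $x$. So $A$ contains all elements of $D$ from $b$ on. As $A\subseteq D$, the two sets differ finitely. But the failure of $P_{|\pi|}$ means that $A$ is $K$-trivial, so $D$ is $K$-trivial too. This is a contradiction.

Hence some $n$ witnesses $P_{|\pi|}$. At large stages only numbers $x<n$ satisfy \eqref{eq:agree}. Each time $\pi$ then requires attention, a new number below $n$ enters $A$. This happens only finitely often.
\end{proof}

In particular $A$ is not $K$-trivial.

\begin{lem}
The set $A$ is almost deep.
\end{lem}
\begin{proof}
We check the conditions of Lemma \ref{le:deep}. Condition (i) is clear.

For (ii), suppose that $\pi$ copies at stage $s$. Let $\gamma$ be a closed node which is not reset, so $\gamma$ does not extend $\pi$. By \eqref{eq:closed}, either $\gamma<_L\pi$ or $\gamma\fin\subseteq\pi$. So the restraint of $\gamma$ is at most $b_\pi$, and all numbers which $\pi$ copies are at least $b_\pi$.

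For (iii), a node $\gamma$ is reset only when $\delta_s$ is to its left or when a prefix of $\gamma$ copies. If $\gamma$ is on the true path, this happens finitely often by Lemma \ref{le:true}.
\end{proof}

It remains to bound the complexity of $A$.

\begin{lem}\label{le:active}
Suppose that a period of $\pi$ with constant $c$ ends at stage $r$. The descriptions which $\pi$ reused in this period and which are active at stage $r$ have weight at most $2^{-c}$.
\end{lem}
\begin{proof}
Cut the period into \emph{runs} at each advance and each drop. During a run the target has a fixed value $j$. By the condition in Case 1, the descriptions reused in the run have weight less than $2^{-|y_j|-c}$. By \eqref{eq:boundary}, each such description $u$ satisfies $n(u)>t_j^*$.

Suppose that a later run of the same period also has target $j$. Between the two runs there is a drop to some $j'\leq j$. At that stage $D$ changes below $t_{j'}\leq t_j^*$, so all descriptions reused in the earlier run become inactive for good. Thus, for each $j$, only the last run with target $j$ contributes descriptions which are active at stage $r$. The total weight is at most $\sum_j 2^{-|y_j|-c}\leq 2^{-c}$.
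\end{proof}

\begin{lem}
We have $A\leq_K D$.
\end{lem}
\begin{proof}
At the end of each stage $s$, for each active description $u$, list the request $(A_s\restr_{n(u)},\,|u|)$, unless it has already been listed on behalf of $u$. A description gives rise to one request when it becomes active. It gives rise to a further request only at a stage when it is active and $A$ changes below $n(u)$, and at such a stage it is reused.

The first requests have total weight at most $1$. So do the requests caused by the last reuse of each description. Any other reuse of a description $u$, say by $\pi$ at stage $s$, is followed by a reuse at some stage $s'>s$. By Lemma \ref{le:once}, the period of $\pi$ which contains $s$ ends at a stage $r\in(s,s']$. The description $u$ is active at $s$ and at $s'$, hence at $r$. Moreover $\pi$ reuses $u$ only once. By Lemma \ref{le:active}, all these reuses together have weight at most
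\[
\sum_\pi\sum_{k\geq 0}2^{-\#\pi-k}\leq 4.
\]
So the list has finite weight.

Given $n$, a shortest description of $D\restr_n$ is active at all large stages. Therefore the request $(A\restr_n,\,K(D\restr_n))$ is listed, and $K(A\restr_n)\leq K(D\restr_n)+O(1)$.
\end{proof}

This completes the proof of Theorem \ref{th:below}.

\section{Proof of Theorem \ref{th:trace}}\label{se:proofB}
Let $(h_s)$ be a computable approximation to $h$, and let $p$ be an order with $p(0)\geq2$. We use the construction of Section \ref{subse:tree} with a different Step 3.

\subsection{Coding by markers}
Each new approximation to $h(k)$ is placed in $T_k$ together with a marker. We remove a wrong value by enumerating its marker into $A$. A marker for $k$ may override all nodes from a certain level on, but it must respect the restraints of the shorter nodes.

In Section \ref{se:proofA} a strategy could give up finitely many numbers, with no bound on how many. That is no longer acceptable, because each marker which stays out of $A$ takes up one of the $p(k)$ places in $T_k$. The number of restraints which a node imposes has no computable bound. So we must show that finitely many nodes cannot take turns to hold back an arbitrarily long sequence of markers.

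\subsection{A bound on successive restraints}
Define $N_0=2$ and $N_m=2^mN_{m-1}^2$ for $m>0$. The following lemma is a finite version of the usual argument about the true path. It uses only \eqref{eq:closed} and \eqref{eq:once}, so it holds however Step 3 is specified.

\begin{lem}\label{le:count}
Let $m\leq\ell$ and let $\beta$ be a node of length $\ell-m$. Let $I_1<\dots<I_{N_m}$ be consecutive intervals of stages $\geq\ell$, each containing a stage at which $\beta$ is visited. Then there are $i<i'$ and a stage $s\in I_{i'}$ at which $\beta$ is visited, such that at the start of Step 3 of stage $s$ no node $\gamma\supseteq\beta$ with $|\gamma|<\ell$ holds a restraint $\geq\min I_i$.
\end{lem}
\begin{proof}
We use induction on $m$. If $m=0$ there are no such nodes $\gamma$, and any visit to $\beta$ in $I_2$ will do. Let $m>0$. Divide the intervals into $N_{m-1}$ consecutive groups, each consisting of $2^mN_{m-1}$ intervals.

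Suppose first that $\beta\infty$ is visited during every group. Apply the induction hypothesis to $\beta\infty$ and the unions of the groups. This gives a group, with first interval $I_i$ say, and a stage $s$ in a later group at which $\beta\infty$ is visited. At the start of Step 3 of this stage, no node extending $\beta\infty$ of length less than $\ell$ holds a restraint $\geq\min I_i$. By \eqref{eq:closed}, neither $\beta$ nor any node extending $\beta\fin$ is closed at that time. So $i$ and $s$ are as required.

Otherwise, fix a group during which $\beta\infty$ is never visited. Let $S$ consist of $\beta$ and the nodes extending $\beta\infty$ of length less than $\ell$, so $|S|=2^{m-1}$. No member of $S$ has outcome $\infty$ during the group. By \eqref{eq:once}, each of them becomes closed at most once during it.

Divide the group into $2^m$ consecutive subgroups of $N_{m-1}$ intervals each. During one of these subgroups no member of $S$ becomes closed. Every interval of this subgroup contains a visit to $\beta\fin$. Apply the induction hypothesis to $\beta\fin$ and these intervals, obtaining $i$ and $s$. A restraint $\geq\min I_i$ which is held at stage $s$ was imposed during the subgroup, so it is not held by a member of $S$. Hence $i$ and $s$ are again as required.
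\end{proof}

\subsection{Construction}
Let $\ell(k)$ be the largest $\ell\leq k$ such that $N_\ell\leq p(k)$. This is a computable function which tends to infinity.

The number $\langle k,t\rangle$ is a \emph{$k$-marker} if $t=k$, or if $t>k$ and $h_t(k)\neq h_{t-1}(k)$. It is \emph{obsolete} at stage $s$ if there is a $k$-marker $\langle k,t'\rangle$ with $t<t'\leq s$.

In Step 3 of stage $s$, consider each obsolete marker $\langle k,t\rangle$ which is not yet in $A$. Suppose that, at the start of the step, no node of length less than $\ell(k)$ holds a restraint $\geq t$. Then enumerate $\langle k,t\rangle$ into $A$ and reset all nodes of length at least $\ell(k)$.

\subsection{Verification}
\begin{lem}
The set $A$ is almost deep.
\end{lem}
\begin{proof}
Condition (i) of Lemma \ref{le:deep} is clear. When $\langle k,t\rangle$ enters $A$, the nodes of length at least $\ell(k)$ are reset, and the shorter closed nodes hold restraints less than $t\leq\langle k,t\rangle$. This gives (ii).

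A node $\gamma$ is reset in Step 3 only when a $k$-marker with $\ell(k)\leq|\gamma|$ enters $A$. There are finitely many such $k$. For each of them there are finitely many $k$-markers, since $h_s(k)$ converges. A node on the true path is reset in Step 2 only finitely often. This gives (iii).
\end{proof}

\begin{lem}
The set $A$ traces $h$ with bound $p$.
\end{lem}
\begin{proof}
Let
\[
T_k=\{h_t(k) : \langle k,t\rangle \text{ is a $k$-marker and } \langle k,t\rangle\notin A\}.
\]
These sets are uniformly c.e.\ in $A$. The last $k$-marker never becomes obsolete, so $h(k)\in T_k$.

Put $\ell=\ell(k)$ and $N=N_\ell$. Suppose that $N+1$ distinct $k$-markers $\langle k,s_0\rangle,\dots,\langle k,s_N\rangle$ remain outside $A$, where $s_0<\dots<s_N$. Note that $s_0\geq k\geq\ell$. Apply Lemma \ref{le:count} to the root and the intervals $I_i=[s_{i-1},s_i)$ for $1\leq i\leq N$. We obtain $i$ and a stage $s\geq s_i$ such that, at the start of Step 3, no node of length less than $\ell$ holds a restraint $\geq s_{i-1}$. The marker $\langle k,s_{i-1}\rangle$ is obsolete at stage $s$, so it is enumerated into $A$. This is a contradiction. Hence $|T_k|\leq N\leq p(k)$.
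\end{proof}

This completes the proof of Theorem \ref{th:trace}.

\section{Concluding remarks}
The almost deep sets and the $K$-trivial c.e.\ sets determine incomparable ideals. Nontrivial almost deep sets occur below every nonzero c.e.\ $K$-degree, and the almost deep sets are cofinal among the low sets under $\leq_{LK}$. Both facts rest on Lemma \ref{le:deep}, which asks little of the positive strategies beyond acting finitely often along the true path. The work lies in controlling what is lost while they wait. In Section \ref{se:proofA} the loss is absorbed by the nontriviality of $D$, and in Section \ref{se:proofB} it is bounded by the shape of the tree.

Our arguments leave three natural questions untouched. First, the proof of Theorem \ref{th:below} does not give $A\leq_T D$, because $D$ need not be able to tell whether a waiting number will ever be copied. We do not know whether every c.e.\ set which is not $K$-trivial computes an almost deep set which is not $K$-trivial. Second, Corollary \ref{co:cofinal} provides upper bounds only, and we do not know which $LK$-degrees contain almost deep sets. Third, Corollary \ref{co:nobound} excludes low upper bounds for the ideal of almost deep degrees, but we do not know whether the ideal has an incomplete c.e.\ upper bound.

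\end{document}
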